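\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem*{theorem*}{Theorem}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{hyperref}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[Negative correlation on the complete graph]{Negative correlation in the random-cluster model on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random-cluster measure of a finite graph is obtained from bond percolation with parameter $p$ by giving every cluster a weight $q$.
Distinct edges are positively correlated when $q\geq1$, and it was conjectured some twenty-five years ago that they are negatively correlated when $q<1$.
On complete graphs of arbitrary order this was recently established for $p\geq\frac12$, a range which is far from the phase transition.
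We prove the conjecture on the complete graph for every number of vertices, every $p$, and every $q<1$.
More generally, we show that an edge becomes less likely to be open when any connected set of other edges is conditioned to be open.
\end{abstract}

\maketitle

\section{Introduction and main result}
Negative correlation is a basic conjectured property of the random-cluster model with cluster weight below one.
The model rewards an open edge for joining two clusters.
If some other edge is known to be open, then there should be less left to join, and so the first edge should be open less often.
No general tool is available to turn this into a proof, because the FKG inequality requires a cluster weight of at least one.
Here we give a proof for the complete graph.
The question goes back to Pemantle \cite{pemantle}, Kahn \cite{kahn}, and Grimmett and Winkler \cite{gw}.
We begin by defining the model.

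Let $G=(V,E)$ be a finite graph.
A configuration is a set $\omega\subset E$, whose elements are called open edges.
The clusters of $\omega$ are the connected components of $(V,\omega)$, and $k(\omega)$ denotes their number.
Write $i\leftrightarrow j$ if the vertices $i$ and $j$ belong to the same cluster.
For $p\in(0,1)$ and $q>0$, the random-cluster measure is the probability measure $\phi$ given by
\[
\phi(\omega)\propto p^{|\omega|}(1-p)^{|E\setminus\omega|}q^{k(\omega)}.
\]
The choice $q=1$ is independent percolation.
The uniform forest, the uniform connected subgraph, and the uniform spanning tree arise as limits when $q\downarrow0$.
We refer to \cite{grimmett} for these facts and for further background.

The negative correlation conjecture states that
$\phi(e,f\in\omega)\leq\phi(e\in\omega)\phi(f\in\omega)$
whenever $q<1$ and $e\neq f$.
Write $K_n$ for the complete graph on $[n]:=\{1,\dots,n\}$, and $\phi_n$ for its random-cluster measure.

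\begin{theorem*}
Let $n\geq3$, $p\in(0,1)$, and $q\in(0,1)$.
Then any two distinct edges $e$ and $f$ of $K_n$ satisfy
\begin{equation}\label{main}
\phi_n(e,f\in\omega)<\phi_n(e\in\omega)\,\phi_n(f\in\omega).
\end{equation}
More generally, if $F\neq\emptyset$ is the edge set of a connected subgraph of $K_n$ and $e\notin F$, then
\begin{equation}\label{general}
\phi_n(e\in\omega\mid F\subset\omega)<\phi_n(e\in\omega).
\end{equation}
\end{theorem*}

The closest earlier result is due to \c{C}i\c{c}eksiz and Ravichandran \cite{cr}.
They proved negative correlation on $K_n$ for all $q\in(0,1)$ when the edge weight $p/(1-p)$ is at least one, that is, for $p\geq\frac12$.
They also allow unequal edge weights, provided that each is at least two; we consider equal weights only.
The phase transition of $\phi_n$ occurs near $p=q/n$ \cite{bgj}, and the theorem covers the subcritical, critical, and supercritical regimes at every finite $n$.
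For the uniform forest of $K_n$, negative correlation was proved by Stark \cite{stark} for large $n$ and by Gupta \cite{gupta} for all $n$.
For the uniform connected subgraph it was proved by Tang and Zhang \cite{tz1} for large $n$ and in \cite{cr} for all $n$.
The non-strict inequalities for these two measures are limits of \eqref{main}.
In the spanning tree limit disjoint edges of $K_n$ become independent, so the right side of \eqref{main} cannot be multiplied by a constant below one.
Cao and Fu \cite{cf} treated the two uniform measures on complete bipartite graphs.
For $q\in(0,1)$ there are results on series-parallel graphs \cite{wagner} and on regular graphs of high degree \cite{tz2}.
On an arbitrary graph, Br\"and\'en and Huh \cite{bh} proved the inequality up to a factor two, and further bounds of this kind are given in \cite{tz3}.

One step of our argument resembles the proof by Van Hintum and Lammers \cite{hl} of the bunkbed conjecture on $K_n$.
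They set one vertex aside, use that it sees the clusters of the remaining graph only through their sizes, and average the resulting sum with its mirror image to obtain a product of two differences of equal sign.
In Step~1 a similar averaging gives an inequality for the connections between four vertices.
Since only cluster sizes matter, a distinguished vertex may be given an arbitrary real weight, as in the multiplicative coalescent \cite{aldous}.
The symmetry of the other vertices then produces a closed system of differential equations in that weight.
We propagate three inequalities along this system by induction on the number of vertices, and Step~1 supplies the initial value that the induction needs.

\section{Proof of the theorem}
\begin{proof}[Proof of the theorem]
Fix $p$ and $q$, and write $v:=p/(1-p)$ and $\beta:=1/q>1$.
Thus $\phi_u(\omega)$ is proportional to $v^{|\omega|}q^{k(\omega)}$.
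We denote connection events by the partition that the clusters induce on the listed vertices.
For example, $[12|34]$ is the event that $1\leftrightarrow2$, $3\leftrightarrow4$, and $1\not\leftrightarrow3$.
When the order $u$ of the complete graph is understood, put
\[
P_2:=\phi_u[12],\qquad P_3:=\phi_u[123],\qquad P_4:=\phi_u[1234],\qquad P_{22}:=\phi_u[12|34].
\]

\step{Step 1: an inequality for four vertices.}
We first show that for $u\geq4$,
\begin{equation}\label{four}
4P_{22}\leq P_2-P_3.
\end{equation}
Let $C_j$ be the sum of $v^{|\omega|}$ over all connected graphs $\omega$ on $[j]$.
Let $w_j:=(1+v)^j-1$, which is the total weight of the ways to attach one further vertex to a cluster of size $j$.
Remove the vertex $1$ from a connected graph on $[m]$, where $m\geq2$, and let $i$ be the size of the component that now contains $2$.
The other $m-i$ vertices, including $1$, span a connected graph.
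This gives the classical recursion (see \cite{mr})
\begin{equation}\label{rec}
C_m=\sum_{i+j=m}\binom{m-2}{i-1}C_iC_jw_i,
\end{equation}
where $i,j\geq1$.
Average the sum with the one in which $i$ and $j$ are exchanged.
Since $w_m\geq w_i+w_j$, we obtain
\begin{align}
C_mw_m-2\sum_{i+j=m}\binom{m-2}{i-1}C_iC_jw_iw_j
&=\frac12\sum_{i+j=m}\binom{m-2}{i-1}C_iC_j\bigl(w_m(w_i+w_j)-4w_iw_j\bigr)\notag\\
&\geq\frac12\sum_{i+j=m}\binom{m-2}{i-1}C_iC_j(w_i-w_j)^2\geq0.\label{square}
\end{align}
Introduce the formal power series
\[
U(z):=\sum_{j\geq1}\frac{C_jz^{j-1}}{(j-1)!},\qquad W(z):=\sum_{j\geq1}\frac{C_jw_jz^{j-1}}{(j-1)!}.
\]
Then \eqref{rec} says that $U'=UW$, and \eqref{square} says that $W'-2W^2$ has nonnegative coefficients.
Hence so does $UU''-3(U')^2=U^2(W'-2W^2)$.

Now fix the union $S$ of the clusters that meet $[4]$, and fix the configuration outside $S$.
On both $[124|3]$ and $[12|34]$ the set $S$ consists of exactly two clusters.
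Up to a common positive factor, the weights of these two events are therefore the coefficients of $z^{|S|-4}$ in $UU''$ and in $(U')^2$ respectively.
Summing gives $\phi_u[124|3]\geq3P_{22}$.
The two events are disjoint and contained in $[12|3]$, which has probability $P_2-P_3$.
This proves \eqref{four}.

\step{Step 2: a vertex of variable weight.}
For an integer $u\geq0$ and a real number $s\geq u$, consider the complete graph on $\{0\}\cup[u]$.
Open the edges independently, with probability $p$ inside $[u]$ and with probability $1-(1-p)^{s-u}$ at the vertex $0$.
If $s$ is an integer greater than $u$, then this is percolation on $K_s$ with $s-u$ vertices merged into one.
Write $Z_u(s)$ for the expectation of $q^{k(\omega)}$.
For $u\geq2$, write $Z_u^*(s)$ for the same expectation conditional on $\{1,2\}$ being open.
These are positive smooth functions of $s\in[u,\infty)$.
Define
\[
r_u:=\frac{Z_{u-1}}{Z_u}\quad(u\geq1),\qquad a_u:=\frac{Z_u^*}{Z_u}\quad(u\geq2).
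\]
All functions in a single formula are evaluated at the same value of $s$.

Opening and contracting an edge at $0$ turns the model with parameters $(u,s)$ into the model with parameters $(u-1,s)$.
Also, opening an edge multiplies $q^{k(\omega)}$ by $\beta$ if its endpoints were not connected, and by $1$ otherwise.
Writing $\psi$ for the percolation measure reweighted by $q^{k(\omega)}$, we find
\[
r_u=1+(\beta-1)\psi(0\not\leftrightarrow1),\qquad a_u=1+(\beta-1)\psi(1\not\leftrightarrow2).
\]
If $1\not\leftrightarrow2$, then at least one of these vertices is not connected to $0$.
Therefore
\begin{equation}\label{basic}
1<r_u\leq\beta,\qquad r_u=\beta\iff s=u,\qquad a_u\leq2r_u-1.
\end{equation}
Moreover,
\begin{equation}\label{start}
a_u=a_{u-1}=r_{u-1}\qquad\text{at }s=u\geq3,
\end{equation}
because all three equal $1+(\beta-1)\phi_u(1\not\leftrightarrow2)$.
We will prove that
\begin{alignat}{2}
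d_u&:=r_u-r_{u-1}>0&\qquad&\text{for }u\geq2\text{ and }s\geq u,\label{d}\\
b_u&:=a_u-a_{u-1}>0&&\text{for }u\geq3\text{ and }s>u.\label{b}
\end{alignat}

These two inequalities imply the theorem.
Indeed, take $s=n$, and suppose that $F$ spans $h\geq2$ vertices.
The left side of \eqref{general} equals $p$, $pr_{n-h}$, or $pa_{n-h}$, according as $e$ has two, one, or no endpoints among these vertices.
The right side equals $pr_{n-1}=pa_{n-1}$.
It is strictly larger in each case, by \eqref{basic}, \eqref{d}, and \eqref{b} respectively.
The choice $F=\{f\}$ gives \eqref{main}.

\step{Step 3: differential equations.}
Put $t:=-\log(1-p)$, and let a dot denote the operator $t^{-1}\,d/ds$.
The probability that an edge at $0$ is closed is $e^{-t(s-u)}$.
Hence each such edge contributes to $\dot Z_u$ the expectation of $q^{k(\omega)}$ given that this edge is open, minus $Z_u$.
The same reasoning applies to $Z^*_u$, where opening $\{0,1\}$ or $\{0,2\}$ merges both $1$ and $2$ with $0$.
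Thus
\begin{equation}\label{Zdot}
\dot Z_u=u(Z_{u-1}-Z_u),\qquad \dot Z_u^*=(u-2)Z_{u-1}^*+2Z_{u-2}-uZ_u^*.
\end{equation}
Here and below, a term whose integer prefactor vanishes is to be omitted; its other factors need not be defined.
From \eqref{Zdot} we get $\dot r_u=r_u(1-r_u)-(u-1)r_ud_u$, and then
\begin{align}
\dot d_u&=(1-ur_u-r_{u-1})d_u+(u-2)r_{u-1}d_{u-1},\label{ddot}\\
\dot a_u&=-(u-2)r_ub_u-2r_u(a_u-r_{u-1}).\label{adot}
\end{align}

We use two elementary comparison principles.
Let $f$ be continuously differentiable on $[u,\infty)$ with $f(u)\geq0$, and let $c$ and $\gamma$ be continuous.
\begin{itemize}
\item[(A)] If $\dot f\geq cf$ wherever $f<0$, then $f\geq0$ everywhere.
\item[(B)] If $\dot f=cf+\gamma$ with $\gamma\geq0$ and $f(u)+\gamma(u)>0$, then $f>0$ on $(u,\infty)$.
\end{itemize}
Both follow by differentiating $f(s)\exp(-t\int_u^sc)$.
By \eqref{basic} we have $d_u>0$ at $s=u$.
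So \eqref{ddot} and (B) prove \eqref{d}, by induction on $u$.

To treat \eqref{b}, define the following polynomials in $x$, whose coefficients depend on $s$:
\begin{alignat*}{2}
\ell_u(x)&:=r_u(x-r_{u-1})&\qquad&(u\geq2),\\
Q_u(x)&:=4\ell_u(x)-x(x-1)&&(u\geq2),\\
g_u(x)&:=\ell_{u-1}(x)-\ell_u(x)=r_{u-1}d_{u-1}-d_u(x-r_{u-1})&&(u\geq3).
\end{alignat*}
By \eqref{d}, the function $g_u$ is strictly decreasing in $x$.
Write $\lambda_u$ for its zero.
The derivative $Q_u'(x)=1+4r_u-2x$ is positive for $x\leq2r_u$, and
\[
Q_u(r_{u-1})=-r_{u-1}(r_{u-1}-1)<0<2r_{u-1}(2d_u+1)=Q_u(2r_{u-1}).
\]
Hence the smaller root $x_u$ of $Q_u$ is real and simple, depends smoothly on $s$, and satisfies
\begin{equation}\label{root}
r_{u-1}<x_u<2r_{u-1},\qquad Q_u<0\text{ on }(-\infty,x_u),\qquad Q_u\geq0\text{ on }[x_u,2r_u].
\end{equation}

Differentiate $\ell_u=(xZ_{u-1}-Z_{u-2})/Z_u$ at fixed $x$, using \eqref{Zdot} and then $r_ur_{u-1}=r_ux-\ell_u$.
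This gives
\begin{align}
\dot\ell_u&=(u-2)r_ug_u+2(1-r_u)\ell_u+xr_u(r_{u-1}-1)\notag\\
&=(u-2)r_ug_u+(2-x)\ell_u+r_u(2\ell_u-Q_u).\label{ldot}
\end{align}
Subtract \eqref{ldot} from the same equation for $u-1$, and note that $2\ell_u-Q_u=2\ell_{u-1}-Q_{u-1}+2g_u$.
If $x$ is itself a smooth function of $s$, then the chain rule shows that $f:=g_u(x)$ satisfies
\begin{equation}\label{master}
\dot f=(2-x-ur_u)f+(u-3)r_{u-1}g_{u-1}(x)+d_u\bigl(Q_{u-1}(x)-2\ell_{u-1}(x)-\dot x\bigr).
\end{equation}

\step{Step 4: the induction.}
We claim that the following hold for all $u\geq3$ and $s\geq u$:
\begin{itemize}
\item[(i)] $g_u(x_{u-1})\geq0$ and $g_u(x_u)\geq0$;
\item[(ii)] $g_u(a_{u-1})\geq0$;
\item[(iii)] $b_u\geq0$, with strict inequality if $s>u$.
\end{itemize}
The last statement is \eqref{b}.
Fix $u\geq3$, and if $u\geq4$, assume the claim for $u-1$.
In Step~5 we deduce from this assumption that
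\begin{equation}\label{initial}
\lambda_u\geq x_{u-1}\qquad\text{at }s=u.
\end{equation}
Granting \eqref{initial} for now, we prove the three statements in order.

For (i), take $x=x_{u-1}$, and differentiate the identity $Q_{u-1}(x)=0$.
By \eqref{ldot} and the identity $4(2-x+2r_{u-1})=2Q_{u-1}'(x)+6$, the result is
\[
Q_{u-1}'(x)\bigl(\dot x+2\ell_{u-1}(x)\bigr)=-4(u-3)r_{u-1}g_{u-1}(x)-6\ell_{u-1}(x).
\]
The right side is negative, by (i) for $u-1$ and because $\ell_{u-1}(x)>0$ by \eqref{root}.
As $Q'_{u-1}(x)>0$, it follows that $\dot x+2\ell_{u-1}(x)<0$.
Equation \eqref{master} now gives $\dot f\geq(2-x-ur_u)f$ for $f=g_u(x_{u-1})$.
By \eqref{initial} and (A), we have $f\geq0$, that is, $\lambda_u\geq x_{u-1}$, for all $s\geq u$.
Suppose next that $\lambda_u<x_u$ for some $s$.
Then $x_{u-1}\leq\lambda_u<2r_{u-1}$, and \eqref{root} gives $Q_u(\lambda_u)<0\leq Q_{u-1}(\lambda_u)$.
This is impossible, since $Q_{u-1}-Q_u=4g_u$ vanishes at $\lambda_u$.
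Hence $g_u(x_u)\geq0$ as well.

For (ii), take $x=a_{u-1}$ and $f=g_u(x)$.
By \eqref{start}, the value of $f$ at $s=u$ is $r_{u-1}d_{u-1}>0$.
Equation \eqref{adot} reads $\dot x+2\ell_{u-1}(x)=-(u-3)r_{u-1}b_{u-1}$.
If $u\geq4$, then also $g_{u-1}(x)=g_{u-1}(a_{u-2})-d_{u-1}b_{u-1}$.
So \eqref{master} becomes
\[
\dot f=(2-x-ur_u)f+(u-3)r_{u-1}\bigl(g_{u-1}(a_{u-2})+(d_u-d_{u-1})b_{u-1}\bigr)+d_uQ_{u-1}(x).
\]
Consider a value of $s$ at which $f<0$.
We have $x<2r_{u-1}$ by \eqref{basic}, and therefore
\[
r_{u-1}(d_u-d_{u-1})=d_u(2r_{u-1}-x)-f>0.
\]
The middle term is thus nonnegative, by (ii) and (iii) for $u-1$.
Furthermore $x>\lambda_u\geq x_{u-1}$, so that $Q_{u-1}(x)\geq0$ by \eqref{root}.
Hence $\dot f\geq(2-x-ur_u)f$ wherever $f<0$, and (ii) follows from (A).

For (iii), subtract two consecutive instances of \eqref{adot} to obtain
\[
\dot b_u=-ur_ub_u+(u-3)r_{u-1}b_{u-1}+2g_u(a_{u-1}).
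\]
The last two terms are nonnegative, and the last is positive at $s=u$.
At that point $b_u=0$ by \eqref{start}.
Now (B) gives (iii).

\step{Step 5: the initial value.}
It remains to prove \eqref{initial}.
From now on $s=u$, and the probabilities $P_2,P_3,P_4,P_{22}$ refer to $\phi_u$.
Abbreviate
\[
\lambda:=\lambda_u,\qquad\rho:=\ell_u(\lambda)=\ell_{u-1}(\lambda),\qquad\theta:=P_3/P_2\in(0,1),\qquad\nu:=\beta(\beta-1)>0,
\]
and note that $1+4\nu=(2\beta-1)^2$.

Let $N_j$ be the number of clusters that meet $[j]$, with $N_0=0$.
For $j\geq1$, merging the vertices of $[j]$ removes $N_j-1$ clusters.
Since $Z_u=qZ_{u-1}$, it follows that
\[
m_j:=Z_{u-j}/Z_u=\phi_u\bigl(\beta^{N_j}\bigr)\qquad(0\leq j\leq u),
\]
where $\phi_u(\cdot)$ also denotes expectation.
Let $L$ be the linear functional on polynomials in $z$ of degree at most $u$ with $L(z^j)=m_j$, and put $M_j:=L((z-\beta)^j)$.
Then $M_0=1$, $M_1=0$, and
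\[
M_2=-\nu P_2,\qquad M_3=\nu(2\beta-1)P_3,\qquad M_4=-\nu(1+3\nu)P_4+3\nu^2P_{22},
\]
the last formula applying when $u\geq4$.
To see this, keep $\phi_u$ fixed and regard $\beta$ as a free variable.
The formulas are then polynomial identities, so it suffices to check them for $\beta\in[0,1]$.
Mark each cluster independently with probability $\beta$, and let $\xi_i$ be the indicator that the cluster of $i$ is marked.
Then $M_j$ is the expectation of $\prod_{i\leq j}(\xi_i-\beta)$.
Only partitions of $[j]$ without singletons contribute, and the second, third, and fourth central moments of $\xi_i$ are $-\nu$, $\nu(2\beta-1)$, and $-\nu(1+3\nu)$.

Now consider $R(z):=z^2-\lambda z+\rho$.
Since $m_{j+1}=r_{u-j}m_j$, we have
\begin{equation}\label{orth}
L(z^jR)=m_j\bigl(\rho-\ell_{u-j}(\lambda)\bigr)\qquad(0\leq j\leq u-2).
\end{equation}
In particular $L(R)=L(zR)=0$.
As $M_2\neq0$, these two equations determine $R$, namely
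\[
R(z)=(z-\beta)^2+(2\beta-1)\theta(z-\beta)+\nu P_2.
\]
Thus $\lambda=2\beta-(2\beta-1)\theta$ and $\lambda^2-4\rho=(1+4\nu)\theta^2-4\nu P_2$, which gives
\[
Q_{u-1}(\lambda)=\lambda-(\lambda^2-4\rho)=(1-\theta)(2\beta+\theta)-4\nu(\theta^2-P_2).
\]
Suppose for a contradiction that $\lambda<x_{u-1}$.
Then $Q_{u-1}(\lambda)<0$ by \eqref{root}, so it is enough to show that
\begin{equation}\label{last}
4\nu(\theta^2-P_2)\leq2\beta(1-\theta).
\end{equation}

First let $u=3$.
Put $A:=v^2(3+v)$, $B:=qv$, and $T:=A+3B+q^2$, so that $P_3=A/T$ and $P_2=(A+B)/T$.
As $q^2A-3B^2=q^2v^3$ and $T\geq3v^2$, we find
\[
\theta^2-P_2=\frac{Aq^2v^3-B^3}{(A+B)^2T}\leq\theta(1-\theta)\frac{qv^2}{T}\leq\frac{q(1-\theta)}3.
\]
This implies \eqref{last}, because $\nu q=\beta-1$.

Finally let $u\geq4$.
By our supposition and (i) for $u-1$, we have $g_{u-1}(\lambda)\geq g_{u-1}(x_{u-1})\geq0$.
So \eqref{orth} gives $L((z-\beta)^2R)=L(z^2R)=-m_2g_{u-1}(\lambda)\leq0$.
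After inserting the values of $M_2,M_3,M_4$ and dividing by $\nu$, this reads
\begin{equation}\label{hankel}
(1+4\nu)\theta^2P_2\leq(1+3\nu)P_4-3\nu P_{22}+\nu P_2^2.
\end{equation}
We bound $P_4$ by means of (iii) for $u-1$, which together with \eqref{start} gives
\[
Z^*_{u-2}/Z_{u-1}=r_{u-1}a_{u-2}\leq r_{u-1}^2.
\]
The left side is the expectation under $\phi_u$ of the factor by which $q^{k(\omega)}$ changes when $\{1,2\}$ and $\{3,4\}$ are opened.
Write $\delta_{ij}:=\beta-(\beta-1)\mathbf 1_{\{i\leftrightarrow j\}}$, so that $r_{u-1}=\phi_u(\delta_{ij})$.
The factor in question equals $\delta_{12}\delta_{34}$, except on $[13|24]$ and $[14|23]$, where it is $\beta$ in place of $\beta^2$.
Hence
\[
(\beta-1)^2(P_4+P_{22}-P_2^2)-2\nu P_{22}\leq0,\qquad\text{that is,}\qquad P_4\leq P_2^2+\frac{\beta+1}{\beta-1}P_{22}.
\]
Substituting this in \eqref{hankel} yields
\[
(2\beta-1)^2P_2(\theta^2-P_2)\leq\Bigl(\frac{\beta+1}{\beta-1}+6\beta\Bigr)P_{22}=\frac{(2\beta-1)(3\beta-1)}{\beta-1}P_{22}.
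\]
By \eqref{four} we have $4P_{22}/P_2\leq1-\theta$, and $3\beta-1\leq2(2\beta-1)$ since $\beta>1$.
Therefore
\[
4\nu(\theta^2-P_2)\leq\beta\,\frac{3\beta-1}{2\beta-1}\cdot\frac{4P_{22}}{P_2}\leq2\beta(1-\theta).
\]
This is \eqref{last}.
It proves \eqref{initial}, and with it the induction of Step~4 and the theorem.
\end{proof}

\end{document}
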